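\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\im}{im}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vp}{\varpi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

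\title{On stability conditions over non-archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bridgeland stability conditions on proper rigid spaces over a non-archimedean field whose valuation need not be discrete. The main theorem says that every stability condition on the special fiber of a formal model induces one on the generic fiber. It follows that every proper rigid space with projective reduction, algebraic or not, carries a stability condition. The proof rests on a semistable reduction theorem for complexes, which also applies to smooth and proper dg algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

Stability conditions on triangulated categories were introduced by Bridgeland in~\cite{Br}. Their existence on every projective variety was established only recently, by C.~Li~\cite{CLi} and by Li, Liu, Liu, Macr\`i, Perry, Stellari and Zhao~\cite{L+}. The construction restricts a stability condition from a projective space, so it does not reach analytic spaces without a projective embedding. In rigid geometry, the proposed substitute for the K\"ahler condition is the existence of a projective reduction~\cite{SLi,HL}. We solve the existence problem for this class, in every dimension and over every ground field.

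Let \(K\) be a non-archimedean field with ring of integers \(\cO\) and residue field \(k\). We do not assume that \(K\) is discretely valued or spherically complete. All our stability conditions satisfy the support property.

\begin{thm}\label{existence}
Let \(X\) be a proper rigid space over \(K\) which has a formal model with projective special fiber. Then \(D^b(X)\) carries a stability condition.
\end{thm}

Here \(X\) need not be smooth or algebraic. For instance, the theorem applies to the generic fiber of any formal lifting of a projective variety over \(\overline{\mathbb{F}}_p\) to \(\cO_{\mathbb{C}_p}\). The next remark describes what was known.

\begin{remark}\leavevmode
\begin{enumerate}
\item Stability conditions have been constructed on special non-algebraic complex manifolds, such as generic K3 surfaces~\cite{HMS1} and generic tori~\cite{Me}. To our knowledge the problem is open for general compact K\"ahler manifolds, and we do not address it.
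\item Over a discrete valuation ring, passing from the special fiber to the generic fiber is understood. An early instance is~\cite{HMS2}, and deformation results for smooth proper families are surveyed in~\cite{BMS}. The closest result to ours is the theorem of Haiden, Katzarkov, Kontsevich and Pandit~\cite{HKKP} on comonadic adjunctions. It transports stability conditions from a divisor to the generic fiber of its formal neighborhood. In view of this and~\cite{L+}, we claim no novelty when \(K\) is discretely valued.
\item The new case is that of a non-discrete valuation. It includes \(\mathbb{C}_p\), all algebraically closed and all perfectoid fields, and the Novikov field. The special fiber is then not a divisor, and its structure sheaf is not coherent on the formal model. Descent to a discretely valued subfield is not available either: even if \(X\) descends, the objects of \(D^b(X)\) need not. For Gieseker semistable sheaves, Langton's theorem~\cite{La} was extended to such fields by S.~Li~\cite{SLi}.
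\end{enumerate}
\end{remark}

Theorem~\ref{existence} is deduced from a lifting theorem which does not involve projectivity. If \(\cX\) is a formal model of \(X\), a \emph{model} of \(E\in D^b(X)\) is an object \(\cE\in D^b(\cX)\) with generic fiber \(\cE_K\cong E\). Its derived special fiber is denoted by \(\cE_0\).

\begin{thm}[Main Theorem]\label{main}
Let \(\cX\) be a proper admissible formal scheme over \(\cO\) with generic fiber \(X\). Let \(\sigma_0=(Z,\cP_0)\) be a stability condition on \(D^b(\cX_0)\) with respect to \(v\colon K_0(D^b(\cX_0))\to\Lambda\). Put
\[
\cP(\phi)=\{E\in D^b(X) : E\text{ has a model }\cE\text{ with }\cE_0\in\cP_0(\phi)\}.
\]
\begin{enumerate}
\item The rule \([\cE_K]\mapsto[\cE_0]\) defines a homomorphism \(\spe\colon K_0(D^b(X))\to K_0(D^b(\cX_0))\), and \(\sigma=(Z,\cP)\) is a stability condition on \(D^b(X)\) with respect to \(v\circ\spe\).
\item The mass of \(E\in D^b(X)\) is
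\[
m_\sigma(E)=\min\{m_{\sigma_0}(\cE_0):\cE\text{ is a model of }E\}.
\]
A model attaining the minimum has a filtration whose generic and special fibers are the Harder--Narasimhan filtrations of \(E\) and of \(\cE_0\).
\item If \(E\) has a model with \(\sigma_0\)-stable special fiber, then \(E\) is \(\sigma\)-stable.
\end{enumerate}
\end{thm}

No openness, boundedness or rationality hypothesis is imposed on \(\sigma_0\). The proof has a noncommutative counterpart, which applies for example over the Novikov ring.

\begin{thm}\label{dg}
Let \(A\) be an \(\cO\)-torsion free, smooth and proper dg algebra over \(\cO\). Then Theorem~\ref{main} holds with \(D^b(\cX)\), \(D^b(\cX_0)\) and \(D^b(X)\) replaced by \(\Perf(A)\), \(\Perf(A\otimes k)\) and \(\Perf(A\otimes K)\).
\end{thm}

Two ingredients of the proof come from earlier work. Measuring a model by the mass of its special fiber, and arguing with a strict triangle inequality, is the method of~\cite{HKKP}. Modifying a model along the largest thickening to which a destabilizing sequence lifts is the method of~\cite[Section 5]{SLi}, where that thickening is found with a Quot scheme. We have no Quot scheme at our disposal, and we read the thickening off an \(\Ext^1\) class instead.

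Section~\ref{sec:stab} recalls stability conditions and proves two lemmas on mass. Section~\ref{sec:models} collects the properties of formal models of complexes that we need. In Section~\ref{sec:reduction} we prove that the Harder--Narasimhan filtration of the special fiber of a model of least mass lifts to \(\cX\). The last section deduces the theorems above.

\section{Notations}

The field \(K\) is complete for a nontrivial non-archimedean absolute value, and \(\fm\) is the maximal ideal of \(\cO\). The letters \(\vp,\rho,\varepsilon\) always stand for nonzero elements of \(\fm\). Of any two elements of \(\cO\) one divides the other, and \(k=\varinjlim_\vp\cO/\vp\).

Admissible formal schemes are as in~\cite{BL}; in particular they are \(\cO\)-flat. The sheaf \(\cO_\cX\) is coherent, and coherent sheaves have no higher cohomology on affine opens~\cite{BL,FK}. The schemes \(\cX_\vp=\cX\otimes\cO/\vp\) and \(\cX_0=\cX\otimes k\) have the same underlying Noetherian space as \(\cX\).

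We write \(D^b\) for the derived category of complexes with bounded coherent cohomology. We call the objects of \(D^b(\cX)\) \emph{models}, and we put \(D_0=D^b(\cX_0)\). Let \(D_\vp\) be the triangulated category of complexes on \(\cX_\vp\) which are pseudo-coherent and of finite Tor dimension over \(\cO/\vp\). A subscript \(\vp\) or \(0\) on an object or a morphism means derived base change to \(\cO/\vp\) or to \(k\).

\section{Preliminaries on stability conditions}\label{sec:stab}

\begin{defi}\label{def:stab}
Let \(\cT\) be a triangulated category and \(v\colon K_0(\cT)\to\Lambda\) a homomorphism to a lattice of finite rank. A \emph{stability condition} consists of a homomorphism \(Z\colon\Lambda\to\mathbb{C}\) and full additive subcategories \(\cP(\phi)\), \(\phi\in\mathbb{R}\), with the following properties. We write \(Z(F)\) for \(Z(v(F))\).
\begin{enumerate}
\item \(Z(F)\in\mathbb{R}_{>0}\,e^{i\pi\phi}\) for \(0\ne F\in\cP(\phi)\).
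\item \(\cP(\phi+1)=\cP(\phi)[1]\).
\item \(\Hom(\cP(\phi),\cP(\psi))=0\) for \(\phi>\psi\).
\item Every object has a finite filtration by exact triangles with nonzero factors \(F_j\in\cP(\phi_j)\), where \(\phi_1>\dots>\phi_n\).
\item For a norm on \(\Lambda_\mathbb{R}\) there is a constant \(C\) such that \(\|v(F)\|\le C|Z(F)|\) for all \(\phi\) and all \(F\in\cP(\phi)\).
\end{enumerate}
\end{defi}

The filtration in (4) is unique and is called the Harder--Narasimhan (HN) filtration. We put \(\phi^+(F)=\phi_1\) and \(\phi^-(F)=\phi_n\). The \emph{mass} of \(F\) is \(m(F)=\sum_j|Z(F_j)|\). Each \(\cP(\phi)\) is abelian, and its simple objects are called \emph{stable}.

For an interval \(I\), let \(\cP(I)\) consist of the objects whose HN phases lie in \(I\). Once \(\phi\) is fixed, every \(F\) sits in a functorial triangle
\begin{equation}\label{trunc}
F^+\to F\to F^-,\qquad F^+\in\cP(>\phi),\quad F^-\in\cP(\le\phi),
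\end{equation}
and \(m(F)=m(F^+)+m(F^-)\). See~\cite{Br} for these facts.

\begin{lemm}\label{discrete}
For every \(M>0\), the mass takes only finitely many values in \([0,M]\).
\end{lemm}

\begin{proof}
By (5), the nonzero semistable objects with \(|Z|\le M\) have finitely many classes in \(\Lambda\). By (1), \(Z\) is nonzero on these classes. So every mass in \([0,M]\) is a sum of elements of a fixed finite set of positive numbers.
\end{proof}

The inequality below is due to Ikeda~\cite{Ik}, and criteria for its strictness are given in~\cite[Section 2.3]{HKKP}. We include a proof of the form that we use.

\begin{lemm}\label{triangle}
For an exact triangle \(G\to F\to B\xrightarrow{e}G[1]\) we have
\[
m(F)\le m(G)+m(B).
\]
If \(B\in\cP(>\phi)\), \(G\in\cP(\le\phi)\) and \(e\neq0\), then the inequality is strict.
\end{lemm}

\begin{proof}
For \(\theta\in\mathbb{R}\), let \(H^i_\theta\) denote cohomology with respect to the heart \(\cP((\theta,\theta+1])\). The function \(r_\theta=\operatorname{Im}(e^{-i\pi\theta}Z)\) is additive and nonnegative on this heart, and it vanishes only on \(\cP(\theta+1)\). Put
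\[
m_\theta(F)=\sum_i r_\theta(H^i_\theta F)=\sum_j|Z(F_j)|\,|\sin\pi(\phi_j-\theta)|.
\]
This is a continuous function of \(\theta\) of period \(1\), and its integral over a period is \(\frac{2}{\pi}m(F)\). The long exact sequence gives
\[
m_\theta(F)=m_\theta(G)+m_\theta(B)-2\sum_i r_\theta\bigl(\im H^i_\theta(e)\bigr).
\]
Integrating proves the inequality.

Under the additional assumptions, choose \(\theta\) with \(\phi^+(G)<\theta<\phi^-(B)\). Then \(B\) lies in degrees \(\le0\) and \(G[1]\) lies in degrees \(\ge0\), so \(H^0_\theta(e)\ne0\). Its image is a nonzero subobject of \(H^0_\theta(G[1])\), an object whose phases are less than \(\theta+1\). The image is therefore not in \(\cP(\theta+1)\), and \(r_\theta\) is positive on it. Thus \(m_\theta(F)<m_\theta(G)+m_\theta(B)\) on an interval.
\end{proof}

\section{Formal models of complexes}\label{sec:models}

\begin{lemm}\label{limit}\leavevmode
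\begin{enumerate}
\item If \(\cE\) is a model, then \(\cE_\vp\in D_\vp\) for all \(\vp\), and \(\cE_0\in D_0\). Every morphism \(F\to\cE_0\) in \(D_0\) is, up to isomorphism, the special fiber of a morphism \(B\to\cE_\vp\) in \(D_\vp\) for some \(\vp\).
\item A morphism in \(D_\vp\) is an isomorphism if its special fiber is one.
\end{enumerate}
\end{lemm}

\begin{proof}
A model is pseudo-coherent because \(\cO_\cX\) is coherent. It has finite Tor dimension over \(\cO\) because \(\cO\) is a valuation ring. Both properties survive base change. For a flat, finitely presented scheme, the category of relatively perfect complexes commutes with filtered colimits of the base ring~\cite[Tag 0DI8]{St}. Hence \(D_0=\varinjlim D_\vp\), which proves (1).

For (2), apply Nakayama's lemma to the top cohomology sheaf of the cone, which is of finite type.
\end{proof}

The next lemma is our substitute for the Quot scheme.

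\begin{lemm}\label{content}
Let \(B,G\in D_\vp\), and assume that \(\Ext^i(B_0,G_0)=0\) for \(i\le0\). Then \(\Ext^i(B,G)=0\) for \(i\le 0\). Moreover, for each \(e\in\Ext^1(B,G)\) there is a divisor \(c\in\cO\) of \(\vp\) such that
\[
e_0=0\iff c\in\fm,\qquad\text{and}\qquad e_\rho=0\iff\rho\mid c\quad\text{for all }\rho\mid\vp .
\]
\end{lemm}

We call \(c\) the \emph{content} of \(e\).

\begin{proof}
Put \(R=\cO/\vp\). The complexes \(G\otimes^L_RM\), for \(M\) an \(R\)-module, are uniformly bounded below. Since \(B\) is pseudo-coherent, there is a perfect complex \(Q\) and a map \(Q\to B\) whose cone lies in arbitrarily low degrees~\cite[Tag 08ES]{St}. The complex \(P=R\Gamma(\cX_\vp,Q^\vee\otimes^LG)\) is perfect over \(R\), because \(\cX_\vp\) is proper, flat and finitely presented~\cite[Tag 0DJT]{St}. For a suitable \(Q\), the projection formula gives
\[
\Ext^i(B,G\otimes_R^LM)=H^i(P\otimes_R^L M)\qquad(i\le1),
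\]
functorially in \(M\). For \(M=\cO/\rho\) the left side is \(\Ext^i(B_\rho,G_\rho)\), and for \(M=k\) it is \(\Ext^i(B_0,G_0)\).

As \(R\) is local, we can represent \(P\) by a finite complex of finite free modules whose differentials vanish modulo \(\fm\). The hypothesis then forces \(P^i=0\) for \(i\le0\). This proves the first claim. It also shows that \(\Ext^1(B,G\otimes^L_R M)\) is a submodule of \(P^1\otimes_RM\), functorially in \(M\). Lift the coordinates of \(e\in P^1\) to \(\cO\), and let \(c\) generate the ideal generated by these lifts and \(\vp\).
\end{proof}

Call \(\cE\in D(\cO_\cX)\) \emph{complete} if the homotopy limit of \(\cdots\xrightarrow{\vp}\cE\xrightarrow{\vp}\cE\) is zero. Equivalently, \(R\Gamma(U,\cE)\) is derived \(\vp\)-complete for every affine open \(U\). This does not depend on \(\vp\). Complete objects are closed under cones and homotopy limits, and they include all complexes on \(\cX_\vp\).

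\begin{lemm}\label{complete}
Fix \(\vp\). An object \(\cE\in D(\cO_\cX)\) is a model if and only if it is complete and \(\cE_\vp\in D_\vp\).
\end{lemm}

\begin{proof}
Let \(U=\Spf S\) be an affine open and put \(M=R\Gamma(U,\cE)\). If \(\cE\) is a model, the cohomology modules of \(M\) are finitely presented over \(S\), hence derived complete. Together with Lemma~\ref{limit} this gives one direction.

Conversely, suppose that \(M\) is derived complete and that \(\cE_\vp\in D_\vp\). Then \(M\otimes^L_SS/\vp=R\Gamma(U,\cE_\vp)\) is bounded and pseudo-coherent. By~\cite[Tag 09AV]{St}, the complex \(M=R\varprojlim M\otimes^L_S S/\vp^n\) is pseudo-coherent. Its cohomology modules are finitely presented, since \(S\) is coherent. For \(|i|\) large, \(\vp\) acts surjectively on \(H^i(M)\), so \(H^i(M)=0\).

For an affine open \(U'=\Spf S'\subset U\), the map \(M\otimes_S^LS'\to R\Gamma(U',\cE)\) is a map of derived complete complexes. It is an isomorphism modulo \(\vp\), hence an isomorphism. As \(S'\) is flat over \(S\), the cohomology sheaves of \(\cE|_U\) are the coherent sheaves attached to the modules \(H^i(M)\).
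\end{proof}

\begin{lemm}\label{generic}
For models \(\cE\) and \(\cF\) we have \(\Hom(\cE_K,\cF_K)=\Hom(\cE,\cF)\otimes_\cO K\). Every object of \(D^b(X)\) has a model.
\end{lemm}

\begin{proof}
By Tate's acyclicity theorem, the derived direct image of \(\cF_K\) under the specialization map \(X\to\cX\) is \(\cF[1/\vp]\). So the left side is \(\Hom(\cE,\cF[1/\vp])\). This equals \(\Hom(\cE,\cF)[1/\vp]\), because \(\cE\) is pseudo-coherent, \(\cF\) is bounded and the underlying space is Noetherian.

In particular, a nonzero scalar multiple of any morphism \(\cE_K\to\cF_K\) extends to the models. Hence the objects admitting a model form a triangulated subcategory. This subcategory contains all coherent sheaves by~\cite{BL}.
\end{proof}

\begin{lemm}\label{hom}
Let \(\cE\) and \(\cF\) be models with \(\Ext^i(\cE_0,\cF_0)=0\) for \(i\le0\).
\begin{enumerate}
\item \(\Ext^i(\cE,\cF)=0\) for \(i\le0\), and \(\Ext^1(\cE,\cF)\) is torsion free.
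\item Each nonzero \(e\in\Ext^1(\cE,\cF)\) is a multiple of an element with nonzero special fiber.
\end{enumerate}
\end{lemm}

\begin{proof}
The modules \(N^i=\Ext^i(\cE,\cF)\) are derived complete, because \(\cF\) is complete. For every \(\vp\) there are exact sequences
\[
0\to N^i/\vp\to\Ext^i(\cE_\vp,\cF_\vp)\to N^{i+1}[\vp]\to0 .
\]
The middle term vanishes for \(i\le0\) by Lemma~\ref{content}. A derived complete module with zero reduction modulo \(\vp\) is zero, so (1) follows.

Being torsion free and derived complete, \(N^1\) is separated. Choose \(\vp\) with \(e\notin\vp N^1\), so that \(e_\vp\ne0\), and let \(c\) be the content of \(e_\vp\). Then \(\vp/c\in\fm\), and \(e=ce'\) for some \(e'\in N^1\). Suppose \(e'_0=0\). Applying Lemma~\ref{content} to \(e'_\vp\), we find \(\varepsilon\) dividing \(\vp/c\) with \(e'\in\varepsilon N^1\). Then \(e_{c\varepsilon}=0\), so \(c\varepsilon\) divides \(c\), which is absurd.
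\end{proof}

\section{Semistable Reduction of Complexes}\label{sec:reduction}

Fix a stability condition \(\sigma_0=(Z,\cP_0)\) on \(D_0\), with mass \(m\).

\begin{defi}
A model \(\cE\) is \emph{minimal} if \(m(\cE_0)\le m(\cE'_0)\) for every model \(\cE'\) with \(\cE'_K\cong\cE_K\) and \([\cE'_0]=[\cE_0]\) in \(K_0(D_0)\).
\end{defi}

By Lemma~\ref{discrete}, every model can be replaced by a minimal one with the same generic fiber and the same class. The condition on classes will turn out to be automatic.

Until Theorem~\ref{reduction} we fix \(\phi\in\mathbb{R}\), and we use the truncation functors~\eqref{trunc} on \(D_0\).

\begin{defi}\leavevmode
\begin{enumerate}
\item A \emph{\(\vp\)-flag} on a model \(\cE\) is an exact triangle \(B\xrightarrow{\iota}\cE_\vp\xrightarrow{q}G\) in \(D_\vp\) with \(B_0\in\cP_0(>\phi)\) and \(G_0\in\cP_0(\le\phi)\).
\item A \emph{step of length \(\vp\)} from a model \(\cE\) to a model \(\cE'\) is a pair of maps \(f\colon\cE'\to\cE\) and \(g\colon\cE\to\cE'\) such that \(fg=\vp\), \(gf=\vp\), and both \((f_0)^+\) and \((g_0)^-\) are isomorphisms.
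\end{enumerate}
\end{defi}

The special fiber of a flag is the truncation triangle of \(\cE_0\). By Lemma~\ref{limit}, every model has a \(\vp\)-flag for some \(\vp\). A \(\vp\)-flag induces a \(\rho\)-flag whenever \(\rho\mid\vp\). Steps can be composed, and their lengths multiply.

The following construction is the version for complexes of the modification in~\cite{La} and~\cite[Section 5]{SLi}.

\begin{lemm}\label{modification}
Let \(B\xrightarrow{\iota}\cE_\vp\xrightarrow{q}G\) be a \(\vp\)-flag on a model \(\cE\).
\begin{enumerate}
\item There are a model \(\cE'\), maps \(f\colon\cE'\to\cE\) and \(g\colon\cE\to\cE'\) with \(fg=\vp\) and \(gf=\vp\), and an exact triangle
\begin{equation}\label{flipped}
G\xrightarrow{\alpha}\cE'_\vp\xrightarrow{\beta}B\xrightarrow{e}G[1]
\end{equation}
in \(D_\vp\), such that \(f_\vp=\iota\beta\) and \(g_\vp=\alpha q\).
\item If \(\cE\) is minimal, then \(e_0=0\), the maps \((\alpha_0)^-\) and \((\beta_0)^+\) are isomorphisms, \(\cE'\) is minimal, and \((f,g)\) is a step of length \(\vp\).
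\end{enumerate}
\end{lemm}

\begin{proof}
Proof of (1). Complexes of \(\cO\)-torsion free sheaves compute derived base change along \(\cO\to\cO/\vp\). Indeed, if such a complex is acyclic, then its terms and its sheaves of cycles are \(\cO\)-flat, so it stays acyclic after tensoring.

Represent \(\cE\) by a complex \(L\) of \(\cO\)-torsion free \(\cO_\cX\)-modules, and \(G\) by a K-injective complex on \(\cX_\vp\). Then \(q\) is given by a map of complexes \(L/\vp L\to G\). After adding to \(L\) a contractible complex of flat modules which surjects onto \(G\), we may assume that this map is surjective.

Let \(L'=\ker(L\to G)\). Then \(\vp L\subset L'\subset L\), and \(L'/\vp L\) represents \(B\). Let \(\cE'\) be the class of \(L'\), let \(f\) be the inclusion, and let \(g\) be multiplication by \(\vp\). The exact sequence
\[
0\to\vp L/\vp L'\to L'/\vp L'\to L'/\vp L\to0
\]
and the isomorphism \(\vp\colon L/L'\to\vp L/\vp L'\) give~\eqref{flipped} and the formulas for \(f_\vp\) and \(g_\vp\). The object \(\cE'\) is complete because \(\cE\) and \(G\) are, and \(\cE'_\vp\in D_\vp\) by~\eqref{flipped}. So \(\cE'\) is a model by Lemma~\ref{complete}.

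Proof of (2). The map \(f_K\) is an isomorphism, and \([\cE'_0]=[B_0]+[G_0]=[\cE_0]\). Minimality therefore gives
\[
m(\cE'_0)\ge m(\cE_0)=m(B_0)+m(G_0).
\]
By Lemma~\ref{triangle} we get \(e_0=0\). Thus \(\cE'_0\cong B_0\oplus G_0\), with \(\alpha_0\) the inclusion and \(\beta_0\) the projection. In particular \(\cE'\) is minimal, and \((\alpha_0)^-\) and \((\beta_0)^+\) are isomorphisms. So are \((q_0)^-\) and \((\iota_0)^+\), and hence so are \((g_0)^-\) and \((f_0)^+\).
\end{proof}

Over a discrete valuation ring one can now iterate, with \(\vp\) a uniformizer. In general the lengths of successive steps may tend to a unit so quickly that the iteration goes nowhere.

\begin{example}
Consider slope stability on \(\mathbb{P}^1\). Let \(\cE(a)\) be the extension of \(\cO_{\mathbb{P}^1}(1)\) by \(\cO_{\mathbb{P}^1}(-1)\) over \(\cO\) with class \(a\in\cO\). For \(0\ne a\in\fm\) the generic fiber is semistable, while the special fiber is destabilized by \(\cO_{\mathbb{P}^1}(1)\). If \(\vp\mid a\), the construction above turns \(\cE(a)\) into \(\cE(a/\vp)\).

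Suppose the valuation is not discrete. Then there are \(\vp_1,\vp_2,\dots\) with \(|\vp_1\cdots\vp_n|>|a|\) for all \(n\). The corresponding infinite sequence of modifications never changes the special fiber, although the destabilizing subsheaf does not lift to \(\cO\).
\end{example}

We will show that a minimal model admits infinitely many steps of one fixed length. The idea is to play two facts against each other. A step out of \(\cE'\) splits~\eqref{flipped} modulo its length. Conversely, a splitting modulo \(c\) gives a step of length \(c\), and minimality allows that step to be prolonged a little. So the content of \(e\) cannot stop short of \(\vp\).

\begin{prop}\label{key}
In the situation of Lemma~\ref{modification}, if \(\cE\) is minimal then \(e=0\).
\end{prop}

\begin{proof}
Write \(\cF=\cE'\). We first prove the following claim.

\smallskip
\emph{If there is a step \((f',g')\) of length \(\rho\) from \(\cF\) to a model \(\cF'\), and \(\rho\mid\vp\), then \(e_\rho=0\).}
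\smallskip

Complete \(g'_\rho\alpha_\rho\) to an exact triangle in \(D_\rho\):
\[
G_\rho\xrightarrow{g'_\rho\alpha_\rho}\cF'_\rho\xrightarrow{h}B'.
\]
Since \(f'_\rho g'_\rho=\rho=0\), we have \(f'_\rho=sh\) for some \(s\colon B'\to\cF_\rho\). We show that \(\beta_\rho s\colon B'\to B_\rho\) is an isomorphism. By Lemma~\ref{limit}(2) this can be checked on special fibers.

The composite \(G_0\to\cF'_0\to(\cF'_0)^-\) is \((g'_0)^-(\alpha_0)^-\), which is an isomorphism. Hence \(\cF'_0=(\cF'_0)^+\oplus G_0\), and \(h_0\) restricts to an isomorphism \((\cF'_0)^+\to B'_0\). The composite of this restriction with \(\beta_0s_0\) is \((\beta_0)^+(f'_0)^+\), which is also an isomorphism. So \(\beta_0s_0\) is an isomorphism. Thus \(\beta_\rho\) has a section and \(e_\rho=0\), as claimed.

Now suppose that \(e\neq0\). Lemma~\ref{content} applies to \(B\) and \(G\), since \(B_0\in\cP_0(>\phi)\) and \(G_0\in\cP_0(\le\phi)\). Let \(c\) be the content of \(e\). We have \(c\in\fm\) because \(e_0=0\), and \(\vp/c\in\fm\) because \(e\ne0\).

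As \(e_c=0\), there is a splitting \(\cF_c\cong B_c\oplus G_c\), which gives a \(c\)-flag on the minimal model \(\cF\). Lemma~\ref{modification} yields a step of length \(c\) from \(\cF\) to a minimal model \(\cF''\). The model \(\cF''\) has an \(\varepsilon\)-flag for some \(\varepsilon\), and we may take \(\varepsilon\) to divide \(\vp/c\). Lemma~\ref{modification} then yields a step of length \(\varepsilon\) out of \(\cF''\).

Composing, we obtain a step of length \(c\varepsilon\) out of \(\cF\), where \(c\varepsilon\mid\vp\). The claim gives \(e_{c\varepsilon}=0\). So \(c\varepsilon\) divides \(c\), a contradiction.
\end{proof}

\begin{prop}\label{lift}
Let \(\cE\) be a minimal model. Then there is an exact triangle of models \(\cB\to\cE\to\cG\) whose special fiber is \((\cE_0)^+\to\cE_0\to(\cE_0)^-\).
\end{prop}

\begin{proof}
Put \(\cE^{(0)}=\cE\) and choose a \(\vp\)-flag on it, with first map \(\iota^{(0)}\colon B\to\cE^{(0)}_\vp\). By Proposition~\ref{key}, the triangle~\eqref{flipped} splits. A section of \(\beta\) then defines a \(\vp\)-flag on the minimal model \(\cE'\), with the same \(B\) and \(G\). We can therefore repeat the construction without changing \(\vp\). This produces minimal models \(\cE^{(n)}\) and maps
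\[
f^{(n)}\colon\cE^{(n+1)}\to\cE^{(n)},\qquad
\iota^{(n)}\colon B\to\cE^{(n)}_\vp,\qquad
\beta^{(n+1)}\colon\cE^{(n+1)}_\vp\to B
\]
for \(n\ge0\), which satisfy
\begin{equation}\label{pro}
f^{(n)}_\vp=\iota^{(n)}\beta^{(n+1)},\qquad\beta^{(n+1)}\iota^{(n+1)}=\mathrm{id}_B .
\end{equation}

Let \(\cB\) be a homotopy limit of the \(\cE^{(n)}\) in \(D(\cO_\cX)\). It is complete. We claim that the composite
\[
\cB_\vp\to\cE^{(1)}_\vp\xrightarrow{\beta^{(1)}}B
\]
is an isomorphism. This may be checked in \(D(\cO_\cX)\). There, reduction modulo \(\vp\) is the tensor product with the perfect complex \([\cO\xrightarrow{\vp}\cO]\), so it commutes with homotopy limits.

By~\eqref{pro}, for every open \(U\) and every \(i\), the inverse system \(H^i(U,\cE^{(n)}_\vp)\), \(n\ge1\), is the direct sum of the constant system \(H^i(U,B)\) and a system with zero transition maps. The Milnor sequence therefore gives \(H^i(U,\cB_\vp)\cong H^i(U,B)\), and the claim follows.

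By Lemma~\ref{complete}, \(\cB\) is a model. By~\eqref{pro}, the projection \(\cB\to\cE\) reduces modulo \(\vp\) to \(\iota^{(0)}\). We take \(\cG\) to be its cone.
\end{proof}

\begin{thm}\label{reduction}
Every minimal model \(\cE\) has a finite filtration by models whose special fiber is the HN filtration of \(\cE_0\).
\end{thm}

\begin{proof}
We use induction on the number \(n\) of HN factors of \(\cE_0\). If \(n=0\), then \(\Hom(\cE,\cE)=0\) by Lemma~\ref{hom}, so \(\cE=0\). The case \(n=1\) is trivial.

For \(n\ge2\), apply Proposition~\ref{lift} with \(\phi\) equal to the second largest phase of \(\cE_0\). Then \(\cB_0\) is the first HN factor. By induction and the octahedral axiom, it is enough to show that \(\cG\) is minimal.

Let \(\cG'\) be a model with \(\cG'_K\cong\cG_K\) and \([\cG'_0]=[\cG_0]\). By Lemma~\ref{generic}, a nonzero scalar multiple of the connecting map \(\cG_K\to\cB_K[1]\) extends to a map \(\cG'\to\cB[1]\). This gives a triangle \(\cB\to\cE'\to\cG'\) with \(\cE'_K\cong\cE_K\) and \([\cE'_0]=[\cE_0]\). By minimality of \(\cE\) and Lemma~\ref{triangle},
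\[
m(\cB_0)+m(\cG_0)=m(\cE_0)\le m(\cE'_0)\le m(\cB_0)+m(\cG'_0).
\]
Hence \(m(\cG_0)\le m(\cG'_0)\).
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The Slicing}\label{slicing}

The categories \(\cP(\phi)\) are additive, and \(\cP(\phi+1)=\cP(\phi)[1]\). Suppose \(\cE_0\in\cP_0(\phi)\) and \(\cF_0\in\cP_0(\psi)\) with \(\phi>\psi\). Then \(\Ext^i(\cE_0,\cF_0)=0\) for \(i\le0\), so \(\Hom(\cE_K,\cF_K)=0\) by Lemmas~\ref{hom} and~\ref{generic}. This proves conditions (2) and (3)~of Definition~\ref{def:stab}.

Next, a model \(\cE\) with \(0\ne\cE_0\in\cP_0(\phi)\) has nonzero generic fiber. Indeed, Lemma~\ref{hom} for the pair \(\cE\), \(\cE[-1]\) shows that \(\Hom(\cE,\cE)\) is torsion free. So the identity of \(\cE\) remains nonzero over \(K\).

Finally, let \(E\in D^b(X)\) and choose a minimal model of it. The generic fiber of the filtration in Theorem~\ref{reduction} has nonzero factors in categories \(\cP(\phi_j)\) with decreasing \(\phi_j\). This proves condition (4).

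\subsection{Specialization of Classes}\label{classes}

For flat models of coherent sheaves, the independence of the class of the special fiber is proved in~\cite[Section 4]{SLi}. We need it for complexes whose cohomology may have torsion, and we deduce it from Theorem~\ref{reduction}.

Let \(\cE\) be a model with \(\cE_K=0\), and choose a minimal model \(\cE'\) with \(\cE'_K=0\) and \([\cE'_0]=[\cE_0]\). By Subsection~\ref{slicing}, the objects \(\cE'_0\) and \(\cE'_K\) have the same number of HN factors. Hence \(\cE'_0=0\) and \([\cE_0]=0\).

Now suppose that two models have isomorphic generic fibers. By Lemma~\ref{generic} there is a map between them whose cone has zero generic fiber. Their special fibers therefore have the same class. By the same lemma, every exact triangle of \(D^b(X)\) is isomorphic to the generic fiber of a triangle of models. Thus \(\spe\) is a well defined homomorphism.

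\subsection{End of the Proof}

\begin{proof}[Proof of the Main Theorem~\ref{main}]
Proof of (1). Let \(0\ne E\in\cP(\phi)\), and choose a model with \(\cE_0\in\cP_0(\phi)\). We have \(\cE_0\neq0\), since otherwise \(\cE=0\) by Lemma~\ref{hom}. As \(v(\spe[E])=v(\cE_0)\), conditions (1) and (5) of Definition~\ref{def:stab} pass from \(\sigma_0\) to \(\sigma\), with the same constant \(C\). The other conditions were checked in Subsection~\ref{slicing}.

Proof of (2). By Subsection~\ref{classes}, the minimal models of \(E\) are exactly those which minimize \(m_{\sigma_0}(\cE_0)\) among all models of \(E\). For such a model, Theorem~\ref{reduction} gives the filtration. Corresponding HN factors of \(E\) and \(\cE_0\) have the same central charge, so \(m_\sigma(E)=m_{\sigma_0}(\cE_0)\).

Proof of (3). Let \(\cE_0\) be stable of phase \(\phi\), and let \(F\) be a nonzero subobject of \(E\) in \(\cP(\phi)\). Choose a model \(\cF\) of \(F\) with \(\cF_0\in\cP_0(\phi)\). Then \(\Hom(\cF,\cE)\ne0\) by Lemma~\ref{generic}. Lemma~\ref{hom}(2), applied to \(\cF\) and \(\cE[-1]\), gives a nonzero map \(\cF_0\to\cE_0\). It is an epimorphism in \(\cP_0(\phi)\), so \(|Z(F)|\ge|Z(E)|\). Since \(|Z(E)|=|Z(F)|+|Z(E/F)|\), we get \(E/F=0\).
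\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
For every projective scheme \(Y\) over a field, \(D^b(Y)\) carries a stability condition~\cite[Theorem 1.1]{L+}. One may even take \(\Lambda\) to be the numerical Grothendieck group of \(Y\)~\cite{Ch}. Apply this to \(Y=\cX_0\), and then apply Theorem~\ref{main}.
\end{proof}

We record some properties of the construction.

\begin{cor}
In the situation of Theorem~\ref{main}, the following hold.
\begin{enumerate}
\item If the skyscraper sheaves of the \(k\)-points of \(\cX_0\) are \(\sigma_0\)-stable of phase \(\phi\), then those of the \(K\)-points of \(X\) are \(\sigma\)-stable of phase \(\phi\).
\item Every model \(\cE\) of a nonzero object \(E\) satisfies
\[
\phi^-(\cE_0)\le\phi^-(E)\le\phi^+(E)\le\phi^+(\cE_0).
\]
\item Let \(K'/K\) be a complete extension with the same residue field, and let \(\sigma'\) be the lift of \(\sigma_0\) to \(X_{K'}\). Then base change takes HN filtrations for \(\sigma\) to HN filtrations for \(\sigma'\).
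\end{enumerate}
\end{cor}

\begin{proof}
A \(K\)-point extends to a section of \(\cX\). The structure sheaf of this section is a model whose special fiber is the skyscraper sheaf of a \(k\)-point, so (1) follows from Theorem~\ref{main}(3).

For (2), let \(E_1\) be the first HN factor of \(E\). If \(\phi^+(E)>\phi^+(\cE_0)\), then Lemmas~\ref{hom} and~\ref{generic} give \(\Hom(E_1,E)=0\), which is false. The argument for \(\phi^-\) is dual.

For (3), base change the filtration of Theorem~\ref{main}(2). Its special fiber does not change.
\end{proof}

\subsection{Smooth and Proper dg Algebras}

\begin{proof}[Proof of Theorem~\ref{dg}]
Call the objects of \(\Perf(A)\) models, and put \(D_\vp=\Perf(A/\vp)\) and \(D_0=\Perf(A\otimes k)\). Let \(\cT\subset\Perf(A\otimes K)\) be the full subcategory of objects which have a model.

We use two facts from~\cite[Section 2]{TV}. A module over a smooth and proper dg algebra is perfect if and only if it is perfect over the base ring. Also, the formation of \(\Perf\) commutes with filtered colimits of dg algebras.

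The first four lemmas of Section~\ref{sec:models} now hold with \(\cT\) in place of \(D^b(X)\), for the following reasons.
\begin{itemize}
\item Lemma~\ref{limit} follows from \(D_0=\varinjlim D_\vp\) and from Nakayama's lemma for perfect complexes over \(\cO/\vp\).
\item In Lemma~\ref{content} one takes \(P=\RHom(B,G)\), which is perfect over \(\cO/\vp\) and satisfies \(P\otimes^LM=\RHom(B,G\otimes^LM)\).
\item For Lemma~\ref{complete}, a complex of \(\cO\)-modules is perfect if and only if it is derived complete and perfect modulo \(\vp\)~\cite[Tag 09AW]{St}.
\item The formula of Lemma~\ref{generic} holds because perfect modules are compact. It implies that \(\cT\) is triangulated.
\end{itemize}
Lemma~\ref{hom} was deduced from these. The proof of Lemma~\ref{modification} works with \(\cO\)-torsion free dg modules, if one adds a contractible semifree module to make \(L\to G\) surjective. In Proposition~\ref{lift} one replaces \(H^i(U,-)\) by \(H^i\). All other arguments used only these results. So the conclusions of Theorem~\ref{main} hold for \(\cT\).

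In particular \(\cT\) has a bounded t-structure, and is therefore idempotent complete~\cite{LC}. It contains \(A\otimes K\), so \(\cT=\Perf(A\otimes K)\).
\end{proof}

\end{document}
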